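\documentclass[12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conj}[thrm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}
\newtheorem{constr}[thrm]{Construction}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bP}{\mathbb{P}}

\begin{document}

\title{Frobenius pullbacks and energies of nef line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
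Let $f: X \to Y$ be a fibration of projective varieties over a complete valued field and let $L$ be an $f$-ample line bundle. A conjecture of S.-W.~Zhang asserts that if $L$ is nef, then the energy of the relatively positive metrics on $L$ is bounded below. We disprove the conjecture over local fields of every positive characteristic, already for ruled surfaces with good reduction. Over $\mathbb{C}$ we show that the corresponding statement for real line bundles is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $f: X \to Y$ be a fibration of a smooth projective variety over a curve, defined over a complete valued field $F$, and let $L$ be an $f$-ample $\mathbb{Q}$-line bundle. When the metric on $L$ is changed from $h_0$ to $h$, the local height of $X$ changes by an amount measured by an \emph{energy} $\Psi(h_0,h)$. If $X$ is a surface and $L^2=0$, it is given by
\begin{equation*}
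\Psi(h_0,h)=\int_{X^{\mathrm{an}}} \log\frac{|\cdot|_{h}}{|\cdot|_{h_0}} \, \Big( c_1(L,h_0)^2+c_1(L,h_0)\,c_1(L,h)+c_1(L,h)^2 \Big).
\end{equation*}
One lets $h$ vary in the set $\cH^+(L)$ of metrics which are positive along the fibers of $f$. In order to attach a canonical height to $(X,L)$, one needs the infimum of $\Psi$ on this set to be finite. For a complex projective bundle $\bP(V)$, the energy of the normalized tautological bundle extends Donaldson's functional, and it is bounded below when $V$ is semistable. Zhang proposed that in general the role of semistability is played by nefness.

\begin{conj}[{\cite[Conjecture 2.1.3]{zhang2}, \cite[\S 2.1]{zhang3}}] \label{conj:zhang}
Let $F$ be $\mathbb{C}$ or a complete discretely valued field. If $L$ is $f$-ample and nef, then for every integrable metric $h_0$ on $L$
\begin{equation*}
\inf_{h \in \cH^+(L)} \Psi(h_0,h) > -\infty.
\end{equation*}
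\end{conj}

\noindent In \cite{zhang3} the conjecture is also stated over polarized bases of higher dimension. The evidence for it comes from heights and applies in all characteristics. The height inequality of \cite{zhang2,zhang3} gives the bound when $(X,L)$ is defined over a global field. When $(X,L)$ is defined over a finitely generated extension of $\mathbb{Q}$ or of $\mathbb{F}_p(t)$, Zhang proves the bound for \emph{almost every} embedding of this field into a local field (see Theorem B of \cite{zhang2} and of \cite{zhang3}). The conjecture predicts that there are no exceptional embeddings.

We show that exceptional embeddings do exist, so that Conjecture \ref{conj:zhang} is false.

\begin{thrm}[cf.~\ref{thrm:main}] \label{firstmainthrm}
Let $q \geq 3$ be a prime power and let $F=\mathbb{F}_{q^2}((t))$. There is a smooth projective curve $Y$ over $\mathbb{F}_{q^2}$ and a rank two vector bundle $V$ on $Y_F$ such that $L=\cO(1)-\frac12 f^*\det V$ is nef on the ruled surface $f: \bP(V) \to Y_F$, but
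\begin{equation*}
\inf_{h \in \cH^+(L)} \Psi(h_0,h) = -\infty.
\end{equation*}
\end{thrm}

The bundle is explicit. It is defined over a field of transcendence degree two over $\mathbb{F}_p$, which is the least possible in view of Zhang's result for global fields. The same construction gives examples for every positive dimension of the base and of the fibers, including examples where $L$ is nef and big (see Corollary \ref{cor:higherdim}).

The mechanism is Diophantine. A curve on which $L$ is negative need not exist over $F$ in order to lower the energy: if it exists modulo $t^N$, it lowers the energy by an amount proportional to $N$. We therefore look for a nef line bundle which is approximated extremely well by non-nef ones. This requires a family in which the non-nef members recur in the $t$-adic topology, and the main step is to construct one.

\begin{thrm}[cf.~\ref{thrm:frobenius}] \label{firstfrobthrm}
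There is an element $\gamma \in \PGL_2(\mathbb{F}_{q^2}[[t]])$ of infinite order and a family of rank two bundles $V_\mu$ on $Y$, parametrized by the torus containing $\gamma$, such that:
\begin{enumerate}
\item if $\mu \notin \gamma^{\mathbb{Z}}$, then all Frobenius pullbacks of $V_\mu$ are semistable;
\item if $\mu=\gamma^{-n}$ with $n \geq 1$, then the pullback of $V_\mu$ by the $q^{2n}$-th power Frobenius is unstable.
\end{enumerate}
\end{thrm}

\noindent The elements $\gamma^{-n}$ are dense in an infinite profinite group, and Theorem \ref{firstmainthrm} follows by choosing for $\mu$ a ``Liouville element'' of this group.

It is known that strong semistability and nefness are not open conditions in positive characteristic. This goes back to Monsky's family of plane quartics in characteristic two \cite{monsky98}; see \cite{bm10} and \cite{langer13}. That family does not serve our purpose, because its special parameters are the elements of $\overline{\mathbb{F}}_2$ and these form a discrete subset of any valued field. The idea of making an energy infinite by a Liouville approach to a distinguished orbit has a precedent in the dynamics of birational maps, in examples of Favre \cite{favre98} and Buff \cite{buff11}.

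We next consider the complex case. Lesieutre \cite{lesieutre14} showed that nefness of $\mathbb{R}$-divisors is not open on blow-ups of the plane at ten points. A variant of his example has the recurrence that we need.

\begin{thrm}[cf.~\ref{thrm:complex}] \label{firstcomplexthrm}
There is a smooth complex rational surface $X$, a conic bundle $f: X \to \bP^1$, and a nef and $f$-ample $\mathbb{R}$-line bundle $L$ on $X$ whose energy is not bounded below on $\cH^+(L)$.
\end{thrm}

\noindent We do not decide Conjecture \ref{conj:zhang} for $\mathbb{Q}$-line bundles in characteristic zero. Theorem \ref{firstcomplexthrm} shows that a proof over $\mathbb{C}$ would have to use the rationality of $L$ in an essential way.

\subsection{Organization}

Section \ref{sec:background} fixes our conventions on metrics and energies. The bundles $V_\mu$ are constructed in Section \ref{sec:frobenius}, where we compute their Frobenius pullbacks. Section \ref{sec:finiteorder} contains the energy estimate, and Section \ref{sec:liouville} proves Theorem \ref{firstmainthrm}. Complex surfaces are treated in Section \ref{sec:complex}.

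\section{Background on metrics and energies} \label{sec:background}

A \emph{fibration} is a flat morphism $f: X \to Y$ of smooth, projective, geometrically integral varieties whose generic fiber is geometrically integral. Nefness and semistability are always tested over an algebraic closure. Projective bundles parametrize rank one quotients.

\subsection{The energy}

We follow \cite[\S 2.1]{zhang3}. Put $e=\dim Y-1$ and $d=\dim X-e$. Fix ample line bundles $A$ on $X$ and $B$ on $Y$ with semipositive metrics, and rescale $A$ by a positive real number so that $A^d \cdot f^*B^e=1$. Let $\omega$ and $\beta$ be the curvatures of $A$ and of $f^*B$, and set $v(L)=L^d \cdot f^*B^e$.

\begin{defn}
Let $h_0,h_1$ be integrable metrics on $L$ with curvatures $\alpha_0,\alpha_1$. Their \emph{energy} is
\begin{equation*}
\Psi(h_0,h_1)=\int_{X^{\mathrm{an}}} \log\frac{|\cdot|_{h_1}}{|\cdot|_{h_0}} \left( \sum_{i=0}^d \alpha_0^i \alpha_1^{d-i}-(d+1)v(L)\,\omega^d \right) \beta^e.
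\end{equation*}
Over $\mathbb{C}$, the set $\cH^+(L)$ consists of the smooth metrics whose curvature is positive on $\ker df$. Over a non-archimedean field, it consists of the metrics induced by relatively ample $\mathbb{Q}$-line bundles extending $L$ to projective models $\cX \to \mathcal{Y}$ of $f$.
\end{defn}

We will only use smooth metrics and model metrics, and these are integrable. The energy satisfies $\Psi(h_0,h_2)=\Psi(h_0,h_1)+\Psi(h_1,h_2)$, so its boundedness does not depend on the reference metric $h_0$. When $Y$ is a curve and $L^d=0$, neither $A$ nor $B$ appears in the definition.

\subsection{Model metrics}

Let $F=k((t))$ with $-\log|t|=1$. Other normalizations multiply $\Psi$ by a positive constant. Suppose that $h_0$, $h_1$ and the metrics on $A$ and $f^*B$ are induced by $\cL_0,\cL_1,\mathcal{A},\mathcal{B}$ on one projective model of $X$. Write $\cL_1=\cL_0-cD$, where $D$ is a Cartier divisor supported on the special fiber. By the definition of the measures attached to model metrics \cite{cl06},
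\begin{equation} \label{eq:modelenergy}
\Psi(h_0,h_1)=cD \cdot \left( \sum_{i=0}^d \cL_0^i \cL_1^{d-i}-(d+1)v(L)\,\mathcal{A}^d \right) \cdot \mathcal{B}^e.
\end{equation}

\begin{rmk}
We do not require a model $\cX$ to be normal or to be flat over $\mathcal{Y}$. This does not affect $\cH^+(L)$. Indeed, relative ampleness and the induced metric are preserved by normalizing, and by passing to the strict transform under a flattening blow-up of $\mathcal{Y}$ \cite{rg71}.
\end{rmk}

\subsection{Strong semistability}

A vector bundle on a smooth projective curve in characteristic $p$ is \emph{strongly semistable} if all of its Frobenius pullbacks are semistable. Such a bundle remains semistable after pullback by any finite morphism of smooth curves (see \cite[\S 5]{miyaoka87}).

\section{Frobenius pullbacks of rank two bundles} \label{sec:frobenius}

Until Section \ref{sec:complex} we fix a power $q \geq 3$ of a prime $p$ and put
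\begin{equation*}
k=\mathbb{F}_{q^2}, \qquad O=k[[t]], \qquad F=k((t)), \qquad K=\overline{F}.
\end{equation*}
We write $\Phi$ for the absolute $q$-th power Frobenius of a scheme. If $x$ is a point of $\bP^1(K)$ or a tuple of such points, then $x^{(q^r)}$ is obtained by raising all coordinates to the power $q^r$.

Choose distinct points $a_1,\ldots,a_4 \in \bP^1(\mathbb{F}_q)$, and points $a_5,a_6 \in \bP^1(k) \smallsetminus \bP^1(\mathbb{F}_q)$ which are distinct and not conjugate over $\mathbb{F}_q$. Set $a=(a_1,\ldots,a_6)$ and note that $a^{(q^2)}=a$. Let $\pi: Y \to \bP^1_k$ be the cyclic cover obtained by extracting a root of order $q+1$ of a rational function with divisor $a_1+a_2+a_3-a_4-a_5-a_6$. Then $Y$ is a smooth, projective, geometrically integral curve, and $\pi^*a_i=(q+1)P_i$ for points $P_i \in Y(k)$.

\subsection{Bundles attached to sextuples}

\begin{constr} \label{constr:bundles}
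Let $R$ be a local $k$-algebra and let $x \in \bP^1(R)^6$. We regard each $x_i$ as a rank one summand of $R^2$; the point with affine coordinate $z$ is the span of $(z,1)$. For $m \geq 1$ put
\begin{equation*}
V_m(x)=\ker\Big( \cO_{Y_R}^{\oplus 2} \to \bigoplus_{i=1}^6 \cO_{mP_i} \otimes_k (R^2/x_i) \Big), \qquad V(x)=V_1(x).
\end{equation*}
Let $\varpi$ be a local equation of $P_i$ and let $e_1,e_2$ be a basis of $R^2$ with $e_1 \in x_i$. Near $P_i$ the sheaf $V_m(x)$ is freely generated by $e_1$ and $\varpi^m e_2$. Thus $V_m(x)$ is a vector bundle with determinant $\cO(-m\sum P_i)$, and its formation commutes with base change in $R$. For $R=K$, the same local description gives
\begin{equation} \label{eq:frobpullback}
\Phi^*V(x)=V_q(x^{(q)}).
\end{equation}
\end{constr}

\begin{lem} \label{lem:semistable}
Let $x \in \bP^1(K)^6$. If no four of the $x_i$ are equal, then $V(x)$ is semistable.
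\end{lem}

\begin{proof}
The slope of $V(x)$ is $-3$. A saturated line subbundle $M$ of larger degree would be unique, hence invariant under the Galois group of $\pi$. The generic fiber of $M$ is then a line in $K(Y)^2$ defined over $K(\bP^1)$, so it is given by a morphism $g: \bP^1_K \to \bP^1_K$. We find
\begin{equation*}
\deg M=-(q+1)\deg g-\#\{i \, : \, g(a_i) \neq x_i\}.
\end{equation*}
If $g$ is not constant, the first term is at most $-3$. If $g$ is constant, the second term is at most $-3$. Either way $\deg M \leq -3$, a contradiction.
\end{proof}

\subsection{Linked sextuples}

Since $\pi$ has ramification index $q+1$, a condition of order $q$ at $P_i$ differs by one from a condition pulled back from $\bP^1$. This lets us return from $V_q$ to $V_1$ by means of the classical elementary transformations of parabolic bundles on $\bP^1$. We use them in the following form.

\begin{defn}
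Let $b,x,x' \in \bP^1(K)^6$, with the $b_i$ distinct. We say that $x$ and $x'$ are \emph{linked over $b$} if there is a $2 \times 2$ matrix $G$ of binary cubic forms such that $\det G \neq 0$ and each $G(b_i)$ has image $x_i$ and kernel $x_i'$.
\end{defn}

Replacing $G$ by its adjugate shows that this relation is symmetric in $x$ and $x'$. It is preserved by a change of coordinates on $\bP^1_K$, and by applying $(\,\cdot\,)^{(q)}$ to $b$, $x$ and $x'$ simultaneously.

\begin{lem} \label{lem:linkiso}
Put $M=\pi^*\cO(-3) \otimes \cO_Y(\sum P_i)$. If $x$ and $x'$ are linked over $a$, then $V_q(x) \cong V(x') \otimes M$.
\end{lem}

\begin{proof}
The matrix $G$ gives an injection $\pi^*\cO(-3)^{\oplus 2} \to \cO_{Y_K}^{\oplus 2}$. Near $P_i$, trivialize $\cO(-3)$ and choose a basis $e_1',e_2'$ of $K^2$ with $e_1' \in x_i'$. Then $V(x') \otimes M$ is generated by $\varpi^{-1}e_1'$ and $e_2'$. As $G$ is pulled back from $\bP^1$, it is congruent to $G(a_i)$ modulo $\varpi^{q+1}$. Therefore
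\begin{equation*}
G(\varpi^{-1}e_1') \in \varpi^q \cO^{\oplus 2} \qquad \text{and} \qquad G(e_2') \in x_i+\varpi^{q+1}\cO^{\oplus 2}.
\end{equation*}
So $G$ maps $V(x') \otimes M$ injectively into $V_q(x)$. The source has degree $-6+2(6-3(q+1))=-6q$, which is also the degree of the target. Hence the map is an isomorphism.
\end{proof}

We next exhibit two families of sextuples on which linkage is given by a group law. Fix two distinct points of $\bP^1(K)$ different from all the $a_i$, and let $\mathbb{T} \subset \PGL_2(K)$ be the torus which fixes each of them. For $\mu \in \mathbb{T}$ put
\begin{equation*}
x(\mu)=(a_1,a_2,a_3,a_4,\mu a_5,\mu a_6).
\end{equation*}
At most two entries of $x(\mu)$ take any given value.

\begin{lem} \label{lem:explicitlink}
There are sextuples $y(\mu)$, for $\mu \in \mathbb{T}$, with the following properties.
\begin{enumerate}
\item At most two entries of $y(\mu)$ take any given value.
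\item If $\mu \neq \nu$ and the entries of $x(\nu)$ are distinct, then $x(\mu)$ and $y(\mu\nu)$ are linked over $x(\nu)$.
\item There is a nonzero pair of binary quadratic forms whose value at $a_i$ lies in $y(1)_i$ for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a coordinate $z$ on $\bP^1_K$ in which the fixed points of $\mathbb{T}$ are $0$ and $\infty$. We identify $\mathbb{T}$ with $K^*$ acting by multiplication, and we regard the $a_i$ as elements of $K^*$. Put $u(z)=\prod_{i=1}^4 (z-a_i)$ and define
\begin{equation*}
y(\mu)_i=\mu a_5a_6a_i+\frac{u(0)}{a_i} \quad (i \leq 4), \qquad y(\mu)_5=y(\mu)_6=\infty.
\end{equation*}
The first four entries are the values of a rational function of degree two at four distinct points, and they are finite. This gives (1).

For (2), write $b=x(\nu)$ and put
\begin{equation*}
w(z)=(z-b_5)(z-b_6), \qquad \rho=\mu\nu a_5a_6, \qquad r(z)=\rho z^2+u(0).
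\end{equation*}
Consider the matrix
\begin{equation*}
G=\begin{pmatrix} zw & \rho u-wr \\ w & (w(0)u-wr)/z \end{pmatrix}.
\end{equation*}
Its entries are polynomials of degree at most three, and
\begin{equation*}
\det G=(w(0)-\rho)\,uw=\nu(\nu-\mu)a_5a_6\,uw \neq 0.
\end{equation*}
For $i \leq 4$ and $j \in \{5,6\}$ we have
\begin{equation*}
G(b_i)=w(a_i)\begin{pmatrix} a_i & -r(a_i) \\ 1 & -r(a_i)/a_i \end{pmatrix}, \qquad
G(b_j)=u(b_j)\begin{pmatrix} 0 & \rho \\ 0 & w(0)/b_j \end{pmatrix}.
\end{equation*}
The first matrix has image $a_i$ and kernel $r(a_i)/a_i=y(\mu\nu)_i$. The second has image $\rho b_j/w(0)=\mu a_j$ and kernel $\infty$. This proves (2).

For (3), take $\mu=\nu=1$ in the definitions of $w$, $\rho$ and $r$. Then $\rho=w(0)$, so that $(wr-\rho u)/z$ is a polynomial of degree at most two. The pair $\big((wr-\rho u)/z,\,w\big)$ has the required values.
\end{proof}

\subsection{The orbit of a M\"obius transformation}

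\begin{lem} \label{lem:gamma}
There is an element $\gamma \in \PGL_2(O)$, defined over $k(t)$, which has infinite order, fixes none of the $a_i$, and satisfies $\gamma a_j=a_j^{(q)}$ for $j=5,6$.
\end{lem}

\begin{proof}
Choose $\gamma_0 \in \PGL_2(k)$ with $\gamma_0a_j=a_j^{(q)}$ for $j=5,6$. Write $\gamma_0=(g_{ij})$ in a basis of $k^2$ whose vectors span $a_5$ and $a_6$. In this basis put $\gamma=\gamma_0 \cdot \operatorname{diag}(1+t,1)$. Then $\gamma a_j=a_j^{(q)} \neq a_j$ for $j=5,6$, while for $i \leq 4$ the point $\gamma a_i$ is not defined over $k$. Finally,
\begin{equation*}
\frac{(\operatorname{tr}\gamma)^2}{\det\gamma}=\frac{(g_{11}(1+t)+g_{22})^2}{(1+t)\det\gamma_0}.
\end{equation*}
This function of $t$ is constant only if $g_{11}=g_{22}=0$. In that case $\gamma_0$ would exchange $a_5$ and $a_6$, which is impossible because they are not conjugate. So the ratio of the eigenvalues of $\gamma$ is transcendental over $k$, and $\gamma$ has infinite order.
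\end{proof}

We fix such a $\gamma$. It has two distinct fixed points in $\bP^1(K)$, and from now on $\mathbb{T}$ is the torus fixing them. By construction
\begin{equation} \label{eq:twobases}
a=x(1) \qquad \text{and} \qquad a^{(q)}=x(\gamma).
\end{equation}
For $\mu \in \mathbb{T}$ we set $V_\mu=V(x(\mu))$.

\begin{thrm} \label{thrm:frobenius}
Let $\mu \in \mathbb{T}$.
\begin{enumerate}
\item If $\mu \notin \gamma^{\mathbb{Z}}$, then $V_\mu$ is strongly semistable.
\item If $\mu=\gamma^{-n}$ with $n \geq 1$, then there is a line bundle $M_n$ on $Y$ of degree $-3q^{2n}+(q-2)$ and a nonzero map $M_n \to (\Phi^{2n})^*V_\mu$ on $Y_F$.
\end{enumerate}
\end{thrm}

\begin{proof}
Write $V \approx V'$ if two bundles on $Y_K$ become isomorphic after twisting one of them by a line bundle defined over $k$. This relation is preserved by $\Phi^*$. Define sextuples
\begin{equation*}
z_{2j}=x(\mu\gamma^j), \qquad z_{2j+1}=y(\mu\gamma^{j+1}) \qquad (j \geq 0).
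\end{equation*}
By Lemma \ref{lem:explicitlink}.(2) and \eqref{eq:twobases}:
\begin{itemize}
\item $z_{2j}$ and $z_{2j+1}$ are linked over $a^{(q)}$, provided that $\mu\gamma^j \neq \gamma$;
\item $z_{2j-1}$ and $z_{2j}$ are linked over $a$, provided that $\mu\gamma^j \neq 1$.
\end{itemize}
In both cases $z_{r-1}$ and $z_r$ are linked over $a^{(q^r)}$. Since $a^{(q^{2r})}=a$, it follows that $z_{r-1}^{(q^r)}$ and $z_r^{(q^r)}$ are linked over $a$. Then \eqref{eq:frobpullback} and Lemma \ref{lem:linkiso} give
\begin{equation*}
\Phi^*V\big(z_{r-1}^{(q^{r-1})}\big)=V_q\big(z_{r-1}^{(q^r)}\big) \approx V\big(z_r^{(q^r)}\big).
\end{equation*}
By induction, as long as the provisos above hold at each of the first $r$ steps,
\begin{equation} \label{eq:recursion}
(\Phi^r)^*V_\mu \approx V\big(z_r^{(q^r)}\big).
\end{equation}

(1) Here \eqref{eq:recursion} holds for every $r$. Its right hand side is semistable by Lemma \ref{lem:semistable}, since no three entries of $z_r$ are equal. Frobenius pullbacks of unstable bundles are unstable, so it is enough to have tested the powers of $\Phi$.

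(2) Here \eqref{eq:recursion} holds for $r \leq 2n-1$, and $z_{2n-1}=y(1)$. Therefore
\begin{equation*}
(\Phi^{2n})^*V_\mu \approx V_q\big(y(1)^{(q^{2n})}\big).
\end{equation*}
Raise the coefficients of the quadratic forms in Lemma \ref{lem:explicitlink}.(3) to the power $q^{2n}$ and pull back by $\pi$. Since $a^{(q^{2n})}=a$, we obtain a nonzero map
\begin{equation*}
\pi^*\cO(-2) \to V_{q+1}\big(y(1)^{(q^{2n})}\big) \subset V_q\big(y(1)^{(q^{2n})}\big).
\end{equation*}
The degree $-2(q+1)$ of the source exceeds the slope $-3q$ of the last bundle by $q-2$. The slope of $(\Phi^{2n})^*V_\mu$ is $-3q^{2n}$, so after twisting we get a line bundle $M_n$ of the stated degree and a nonzero map over $K$. Both bundles are defined over $F$, and by flat base change there is a nonzero map over $F$ as well.
\end{proof}

\section{Negative curves to finite order} \label{sec:finiteorder}

Let $\Gamma$ be the closure of $\gamma^{\mathbb{Z}}$ in the profinite group $\PGL_2(O)$. It is contained in $\mathbb{T}$. For $\mu \in \Gamma$ we have $x(\mu) \in \bP^1(O)^6$, so Construction \ref{constr:bundles} extends $V_\mu$ to a vector bundle $\mathcal{V}_\mu$ on $Y_O$. Its reduction modulo $t^N$ only depends on $\mu$ modulo $t^N$.

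Fix an integer $d \geq 2$ and consider
\begin{equation*}
f: \cX_\mu=\bP\big(\mathcal{V}_\mu \oplus \cO^{\oplus(d-2)}\big) \to Y_O, \qquad \cL=\cO(1)-\tfrac12 f^*\det\mathcal{V}_\mu.
\end{equation*}
Let $(X_\mu,L)$ be the generic fiber and let $h_0$ be the metric induced by $\cL$. Thus $X_\mu$ has dimension $d$ and good reduction, $L$ is $f$-ample, and $L^d=3(d-2)$. We take the metric on $A$ to be induced by a positive multiple $\mathcal{A}$ of an ample line bundle on $\cX_\mu$. This choice plays no role when $d=2$.

\begin{lem} \label{lem:nef}
If $\mu \in \Gamma \smallsetminus \gamma^{\mathbb{Z}}$, then $L$ is nef.
\end{lem}

\begin{proof}
It suffices to consider curves which dominate $Y_K$. The normalization of such a curve is given by a finite morphism $g: Y' \to Y_K$ and a line bundle quotient $M$ of $g^*V_\mu \oplus \cO^{\oplus(d-2)}$, and the degree of $L$ on it is $\deg M+3\deg g$. One of the summands maps nontrivially to $M$. By Theorem \ref{thrm:frobenius}.(1) the bundle $g^*V_\mu$ is semistable of slope $-3\deg g$. So in either case $\deg M \geq -3\deg g$.
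\end{proof}

The metrics in the next proposition come from a finite order version of the deformation to the normal cone, which is used to test stability in \cite{rt07}.

\begin{prop} \label{prop:estimate}
Let $\mu \in \Gamma$, and suppose that $\mu \equiv \gamma^{-n} \pmod{t^N}$ for some integers $n,N \geq 1$. Then there is a metric $h \in \cH^+(L)$ on $X_\mu$ such that
\begin{equation*}
\Psi(h_0,h) \leq -\frac{N}{(4q^{2n})^d}.
\end{equation*}
\end{prop}

\begin{proof}
Put $\nu=\gamma^{-n}$, $Q=q^{2n}$ and $\delta=q-2 \geq 1$. Compose the map of Theorem \ref{thrm:frobenius}.(2) with the inclusion $(\Phi^{2n})^*V_\nu \subset \Sym^Q V_\nu$. This gives a nonzero section $s$ of $\cO(Q) \otimes f^*M_n^{-1}$ on $\bP(V_\nu)$. After multiplying by a power of $t$, it extends to $\bP(\mathcal{V}_\nu)$ and does not vanish identically on the special fiber.

Let $C$ be the zero divisor of $s$ on the special fiber, which is a smooth ruled surface, and let $\Sigma$ be the class of a ruling. On this surface $\cO(1) \equiv \cL-3\Sigma$, $\cL^2=0$ and $\cL \cdot \Sigma=1$. Hence $C \equiv Q\cL-\delta\Sigma$, and
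\begin{equation} \label{eq:numbers}
\cL \cdot C=-\delta, \qquad C^2=-2Q\delta, \qquad \cO(1) \cdot C=-3Q-\delta.
\end{equation}

The schemes $\bP(\mathcal{V}_\nu)$ and $\bP(\mathcal{V}_\mu)$ agree modulo $t^N$. We may therefore regard the zero scheme $Z$ of $s$ modulo $t^N$ as a closed subscheme of $\bP(\mathcal{V}_\mu) \subset \cX_\mu$. Locally over $Y_O$, it is cut out in $\cX_\mu$ by $d$ equations: the function $t^N$, the $d-2$ linear forms defining $\bP(\mathcal{V}_\mu)$, and a form of degree $Q$ lifting $s$. Since $\cX_\mu$ is regular of dimension $d+1$ and $\dim Z=1$, these equations form a regular sequence. It follows that $[Z]=N[C]$, and that the conormal bundle of $Z$ has a filtration with quotients $\cO$, $\cO(-1)^{\oplus(d-2)}$ and $\cO(-Q) \otimes f^*M_n$. By \eqref{eq:numbers}, the degree of the conormal bundle on $C$ is
\begin{equation*}
\kappa=(d-2)(3Q+\delta)+2Q\delta \leq 4dQ\delta.
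\end{equation*}

Let $\cX' \to \cX_\mu$ be the blow-up of $Z$, with exceptional divisor $D$. It is a projective model of $X_\mu$. The sheaf $\mathcal{I}_Z \otimes \cO(Q)$ is generated by sections locally over $Y_O$. Consequently $\cL'=\cL-cD$ is relatively ample over $Y_O$ for every rational number $c$ with $0<c<1/Q$. Take $c=1/(4Q)$ and let $h \in \cH^+(L)$ be the metric induced by $\cL'$.

We compute the energy using \eqref{eq:modelenergy}. The divisor $D$ is the projectivized conormal bundle of $Z$, with tautological class $\zeta=-D|_D$. On $D$ we have
\begin{equation*}
\zeta^{d-1} \cdot \cL=-N\delta \qquad \text{and} \qquad \zeta^d=N\kappa.
\end{equation*}
Any intersection number on $D$ which involves two classes pulled back from $\cX_\mu$ is zero, because $Z$ is a curve. In particular $D \cdot \mathcal{A}^d=0$. Therefore
\begin{align*}
\Psi(h_0,h) & =cD \cdot \sum_{i=0}^d \cL^i(\cL+c\zeta)^{d-i} \\
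& =Nc^d\big(-(d+1)\delta+c\kappa\big) \leq -Nc^d\delta.
\end{align*}
Since $\delta \geq 1$, this is the desired bound.
\end{proof}

\section{Liouville elements} \label{sec:liouville}

\begin{defn}
An element $\mu \in \Gamma \smallsetminus \gamma^{\mathbb{Z}}$ is \emph{Liouville} if for every integer $r \geq 1$ there is an integer $n \geq 1$ such that $\mu \equiv \gamma^{-n} \pmod{t^{r^n}}$.
\end{defn}

\begin{lem} \label{lem:liouville}
The Liouville elements form an uncountable dense $G_\delta$ subset of $\Gamma$.
\end{lem}

\begin{proof}
The group $\Gamma$ is compact, metrizable and infinite, so it has no isolated points. Since $\gamma$ has finite order modulo every power of $t$, the elements $\gamma^{-n}$ with $n \geq 1$ are dense in $\Gamma$. Thus for each $r$ the congruence condition defines a dense open set. The complement of each element of $\gamma^{\mathbb{Z}}$ is also dense and open. We conclude by Baire's theorem.
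\end{proof}

\begin{exmple}
Here is an explicit Liouville element. Let $m$ be the order of $\gamma$ modulo $t$, so that $\gamma^{mp^l} \equiv 1 \pmod{t^{p^l}}$ for every $l$. Define $n_1=m$ and $n_{j+1}=n_j+mp^{n_j^2}$. The elements $\gamma^{-n_j}$ converge to some $\mu \in \Gamma$, and $\mu \equiv \gamma^{-n_j}$ modulo $t^N$ for $N=p^{n_j^2}$.

It remains to see that $\mu \notin \gamma^{\mathbb{Z}}$. We have $\mu=(\gamma^m)^{-\alpha}$ for the $p$-adic integer $\alpha=1+\sum_j p^{n_j^2}$, which does not lie in $\mathbb{Z}$. If $\mu=\gamma^l$, then $m$ divides $l$ because $\mu \equiv 1 \pmod t$. This contradicts the injectivity of the map $\mathbb{Z}_p \to \Gamma$ given by the powers of $\gamma^m$. \qed
\end{exmple}

Theorem \ref{firstmainthrm} is the case $d=2$ of the following statement.

\begin{thrm} \label{thrm:main}
Let $d \geq 2$ and let $\mu \in \Gamma$ be Liouville. Then $L$ is nef and $f$-ample on $X_\mu$, and
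\begin{equation*}
\inf_{h \in \cH^+(L)} \Psi(h_0,h)=-\infty.
\end{equation*}
If $d \geq 3$, then $L$ is also big.
\end{thrm}

\begin{proof}
Nefness is Lemma \ref{lem:nef}, and bigness follows from $L^d=3(d-2)$. Let $l \geq 1$ be an integer and put $r=l(4q^2)^d$. Choose $n \geq 1$ such that $\mu \equiv \gamma^{-n}$ modulo $t^{r^n}$. Proposition \ref{prop:estimate} gives a metric $h \in \cH^+(L)$ with
\begin{equation*}
\Psi(h_0,h) \leq -\frac{r^n}{(4q^{2n})^d} \leq -l.
\end{equation*}
Since $l$ is arbitrary, the theorem follows.
\end{proof}

Over a base of higher dimension, the conjecture in \cite{zhang3} only assumes that $L$ is nef over a generic complete intersection curve. It fails even when $L$ is nef on all of $X$.

\begin{cor} \label{cor:higherdim}
Let $F'$ be a complete, nontrivially valued field containing $\mathbb{F}_{q^2}$. For all $d \geq 2$ and $e \geq 0$ there is a fibration over $F'$ of relative dimension $d-1$ over a base of dimension $e+1$, together with a nef and relatively ample $\mathbb{Q}$-line bundle $L$ and a choice of $A$ and $B$, for which the energy is not bounded below on $\cH^+(L)$.
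\end{cor}

\begin{proof}
First suppose that $F'=F$. Consider $X_\mu \times \bP^e \to Y_F \times \bP^e$, and pull back $L$ and the metrics constructed above from the first factor. Let $\mathcal{B}$ be the exterior product of an ample line bundle on $Y_O$ with $\cO_{\bP^e}(1)$, and let $\mathcal{A}$ be a suitable multiple of an ample line bundle on $\cX_\mu \times \bP^e$. In \eqref{eq:modelenergy} the term containing $\mathcal{A}$ is zero, since the image of $D \times \bP^e$ in $\cX_\mu \times \bP^e$ has dimension $e+1<d+e$. In the remaining terms only the summand $\cO_{\bP^e}(1)^e$ of $\mathcal{B}^e$ contributes. So the energies are the same as on $X_\mu$.

In general, any element of $F'$ with absolute value strictly between $0$ and $1$ determines an embedding $F \subset F'$. Base change of models preserves relative ampleness, and it preserves the energy up to the normalization of $|t|$.
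\end{proof}

\begin{rmk}
The torus $\mathbb{T}$ is a rational curve over $k(t)$. Taking for $\mu$ its generic point, we obtain a single ruled surface with a nef and $f$-ample line bundle over a rational function field $k(t,u)$. All but countably many Liouville elements are transcendental over $k(t)$, and each of these defines a $k(t)$-embedding $k(t,u) \hookrightarrow k((t))$. Thus the set of embeddings excluded in Zhang's theorem can be uncountable.
\end{rmk}

\section{Real line bundles on complex surfaces} \label{sec:complex}

We now work over $\mathbb{C}$. The definitions of $\Psi$ and $\cH^+(L)$ apply without change to an $\mathbb{R}$-line bundle $L$. We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and we normalize norms so that a metric $h$ with $\log(|\cdot|_h/|\cdot|_{h_0})=-\varphi$ has curvature $\alpha_0+dd^c\varphi$.

\subsection{Negative curves and density}

The first lemma is the archimedean form of the computation in Proposition \ref{prop:estimate}. The necessity of nefness is also part of the theory in \cite{zhang2}; we include a proof since we need real coefficients.

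\begin{lem} \label{lem:complexnegative}
Let $f: X \to Y$ be a fibration of a surface over a curve, and let $L$ be an $f$-ample $\mathbb{R}$-line bundle with $L^2=0$. If $L$ is not nef, then $\Psi$ is not bounded below on $\cH^+(L)$.
\end{lem}

\begin{proof}
We may assume that $h_0 \in \cH^+(L)$. Let $C$ be a curve with $L \cdot C<0$, defined by a section $s$ of $\cO(C)$. Choose a smooth metric on $\cO(C)$ with curvature $\theta$ and put $\ell=\log\|s\|^2$. For $c>0$ and $\tau \in \mathbb{R}$, let $h_\tau$ be the metric with potential $\varphi_\tau=c\log(e^\ell+e^{-\tau})$. Its curvature is
\begin{equation*}
\alpha(\tau)=\alpha_0-c(1-u)\theta+c\eta, \qquad \text{where} \quad u=\frac{1}{1+e^{\ell+\tau}}, \quad \eta=u(1-u)\,\frac{i}{2\pi}\partial\ell \wedge \bar\partial\ell.
\end{equation*}
Here $0 \leq u \leq 1$, and $\eta$ extends to a smooth semipositive form on $X$ with $\eta^2=0$. So if $c$ is small, then $h_\tau \in \cH^+(L)$ for all $\tau$.

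We claim that $u^j\eta \to \frac{1}{j+1}[C]$ as currents when $\tau \to \infty$. Let $\chi$ be a smooth function on $\mathbb{R}$ with $(j+1)\chi'(y)=1-(1+e^y)^{-j-1}$. Then $\chi(\ell+\tau)$ extends smoothly across $C$, and
\begin{equation*}
u^j\eta=dd^c\chi(\ell+\tau)+\chi'(\ell+\tau)\,\theta.
\end{equation*}
After subtracting constants, $\chi(\ell+\tau)$ converges to $\ell/(j+1)$ in $L^1$. Moreover $\chi'(\ell+\tau)$ is bounded and converges to $1/(j+1)$ off $C$. The claim now follows from the Poincar\'e--Lelong formula.

We have $\partial\varphi_\tau/\partial\tau=-cu$, and $u \to 0$ off $C$. Integrating by parts and using the claim,
\begin{equation*}
\frac{d}{d\tau}\Psi(h_0,h_\tau)=3c\int_X u\,\alpha(\tau)^2 \longrightarrow 6c^2\Big(\frac12 L \cdot C-\frac{c}{6}C^2\Big).
\end{equation*}
The limit is negative for small $c$, so $\Psi(h_0,h_\tau) \to -\infty$.
\end{proof}

\begin{prop} \label{prop:baire}
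Let $\cX \to \Delta$ be a smooth projective family of surfaces over a disc, and let $f: \cX \to \bP^1$ be a holomorphic map which restricts to a fibration on every $X_z$. Let $L$ be an $\mathbb{R}$-line bundle on $\cX$ such that every $L_z$ is $f$-ample and $L_z^2=0$. If $L_z$ fails to be nef for a dense set of $z$, then the energy of $L_z$ is unbounded below for all $z$ in a dense $G_\delta$ subset of $\Delta$.
\end{prop}

\begin{proof}
Fix a smooth reference metric on $L$. For an integer $l$, let $U_l$ be the set of $z$ such that some metric in $\cH^+(L_z)$ has energy less than $-l$. Such a metric extends smoothly to $\cX$. Its curvature stays positive on $\ker df$ in the nearby surfaces, because the unit vectors in these kernels form a set which is proper over $\Delta$. Its energy varies continuously. Thus $U_l$ is open, and it is dense by Lemma \ref{lem:complexnegative}. The intersection of the $U_l$ is the required set.
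\end{proof}

\subsection{Ten points on a cubic}

The following example is a variant of the one in \cite{lesieutre14}.

\begin{thrm} \label{thrm:complex}
There is a blow-up $X$ of $\bP^2_{\mathbb{C}}$ at ten distinct points, a conic bundle $f: X \to \bP^1$, and a nef and $f$-ample $\mathbb{R}$-line bundle $L$ with $L^2=0$, such that $\Psi$ is not bounded below on $\cH^+(L)$.
\end{thrm}

\begin{proof}
Let $E \subset \bP^2$ be a smooth cubic with a flex as origin. Choose $p_1,\ldots,p_9 \in E$ which are linearly independent over $\mathbb{Z}$, and a disc $\Delta \subset E$ which avoids the points $p_i$ and $-p_1-p_i$. For $z \in \Delta$, let $X_z$ be the blow-up of $\bP^2$ at $p_1,\ldots,p_9,z$. Denote the hyperplane class by $H$, the exceptional curves by $E_1,\ldots,E_{10}$, and the canonical class by $K$. The strict transform of $E$ lies in $|-K|$. Projection from $p_1$ gives a conic bundle $f$, each of whose singular fibers is the union of two $(-1)$-curves.

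Consider the divisors
\begin{equation*}
R_1=3(3H-E_1-\cdots-E_9)+E_1-E_2, \qquad R_2=E_9-E_{10}.
\end{equation*}
They are orthogonal to $K$ and satisfy $R_1^2=R_2^2=-2$ and $R_1 \cdot R_2=3$. Put $\lambda=(3+\sqrt5)/2$ and $L=\lambda R_1+R_2$. Then $L^2=L \cdot K=0$ and $L \cdot H>0$, and $L$ is not proportional to a rational class.

If $C$ is a $(-1)$-curve, then $C-K$ is a rational class with $(C-K)^2=0$ and $(C-K) \cdot H>0$. The Hodge index theorem gives $L \cdot C=L \cdot (C-K)>0$. In particular $L$ is $f$-ample for every $z$.

Now let $C$ be an irreducible curve with $L \cdot C<0$. Then $C^2<0$ by the Hodge index theorem, and $C$ is neither the strict transform of $E$ nor a $(-1)$-curve. By adjunction $C$ is a $(-2)$-curve disjoint from the strict transform of $E$. Restricting its class to $E$ gives a nontrivial integral relation among $p_1,\ldots,p_9,z$. Hence $L$ is nef on $X_z$ for all but countably many $z$.

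We next show that $L$ fails to be nef for a dense set of $z$. Let $(m,n)$ run through the solutions $(3,1),(8,3),(21,8),\ldots$ of $m^2-3mn+n^2=1$ with $m>n>0$, and put $R=mR_1+nR_2$. Then $R^2=-2$, $R \cdot K=0$ and $R \cdot H>0$. Since $(m-\lambda n)(m-\lambda^{-1}n)=1$, we have
\begin{equation*}
L \cdot R=-\sqrt5\,(m-\lambda n)<0.
\end{equation*}
The restriction of $R$ to $E$ is the point $m\xi+n(p_9-z)$ of $\operatorname{Pic}^0(E)=E$, where $\xi=R_1|_E$ does not depend on $z$. It is trivial when $z$ lies in a certain coset of the $n$-torsion subgroup. As $n$ is unbounded, the union of these cosets is dense in $E$. For $z$ in such a coset there is an exact sequence
\begin{equation*}
0 \to \cO(R+K) \to \cO(R) \to \cO_E \to 0.
\end{equation*}
Serre duality and $R \cdot H>0$ give $h^2(R+K)=h^2(R)=0$. Thus $H^1(\cO(R))$ surjects onto $H^1(\cO_E) \neq 0$. Since $\chi(\cO(R))=0$, the class $R$ is effective, and so $L$ is not nef on $X_z$.

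By Proposition \ref{prop:baire} the energy is unbounded below for uncountably many $z \in \Delta$. For all but countably many of these, $L$ is nef.
\end{proof}

By Proposition \ref{prop:baire}, a positive answer to the following question would give a counterexample to Conjecture \ref{conj:zhang} over $\mathbb{C}$. It would also show that nefness of line bundles is not a Zariski open condition in characteristic zero, which to our knowledge is still undecided.

\begin{ques}
Is there a family as in Proposition \ref{prop:baire}, with $L$ a $\mathbb{Q}$-line bundle, such that $L_z$ is nef for very general $z$ and not nef for a dense set of $z \in \Delta$?
\end{ques}

\end{document}
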